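\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\ed}{\on{ed}}
\newcommand{\fed}{\on{fed}}
\newcommand{\trdeg}{\on{trdeg}}
\newcommand{\spec}{\on{Spec}}
\newcommand{\uaut}{\underline{\on{Aut}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\subseteq}
\renewcommand{\H}{\on{H}}
\renewcommand{\O}{\mathcal{O}}
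\renewcommand{\phi}{\varphi}

\title[Torsors under pro-finite and affine group schemes]{The essential dimensions of torsors under pro-finite and affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Bresciani proved that an infinite pro-finite \'etale group scheme has a torsor of infinite essential dimension. We remove the \'etale hypothesis and find all the values that occur: for any infinite pro-finite group scheme $G$ over a field $k$, the essential dimensions of $G$-torsors are exactly the cardinals $\le\dim_k\O(G)$. If $k$ is separably closed, every value $\le\trdeg(K/k)$ occurs over every finitely generated extension $K/k$. For an arbitrary affine group scheme, we show that the essential dimension is attained by a single torsor, and we give a criterion for it to be finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

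The essential dimension of a torsor, which goes back to Buhler and Reichstein \cite{br97}, is the least transcendence degree of a field to which the torsor descends. For an affine group scheme of finite type these numbers are bounded, and the maximum is attained by a versal torsor \cite{bf03}. Bresciani began the study of group schemes which are not of finite type. He proved that every infinite pro-finite \emph{\'etale} group scheme has a torsor of infinite essential dimension \cite[Theorem A]{bre}. We extend this theorem in three directions.

\subsection{Essential dimension of pro-finite group schemes}
We regard essential dimension as a cardinal number, and we call $w(G)=\dim_k\O(G)$ the \emph{weight} of an affine group scheme $G$ over $k$.

\begin{TA}[\ref{spectrum}]
Let $G$ be an infinite pro-finite group scheme over a field $k$, not necessarily \'etale. A cardinal $\kappa$, finite or infinite, is the essential dimension of some $G$-torsor if and only if $\kappa\le w(G)$.

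In particular $\ed G=w(G)$, and a pro-finite group scheme of finite essential dimension is finite.
\end{TA}

The proof in \cite{bre} reduces to abelian groups of countable weight by a theorem of Zel'manov. It gives the value $\aleph_0$, and it does not apply to connected group schemes. We obtain the infinite values from a generic torsor instead. The finite values are harder, and come from the next theorem.

\subsection{Finite type essential dimension}
Following \cite{bre}, write $\fed G$ for the supremum of the essential dimensions of $G$-torsors over finitely generated extensions of $k$.

\begin{TB}[\ref{fg}]
Let $G$ be an infinite pro-finite group scheme over $k$. Assume that $k$ is separably closed, or that $G$ has an infinite subgroup which is diagonalizable or unipotent. For every finitely generated extension $K/k$ and every integer $0\le d\le\trdeg(K/k)$, there is a $G$-torsor over $K$ of essential dimension $d$.
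\end{TB}

Torsors of finite, arbitrarily large essential dimension were known for \'etale $G$ with an infinite $l$-Sylow subgroup, $l\ne\on{char}k$ \cite[Corollary 4.9]{bre}. For $\Z_p$ in characteristic $p$, the equality $\fed\Z_p=\infty$ is proved in \cite[\S4.3]{bre} under the assumption that $\ed\Z/p^n$ tends to infinity. This assumption is a weak form of Ledet's conjecture $\ed\Z/p^n=n$ \cite{le04}; see \cite{sh26} for recent work on that open problem. Theorem B makes the assumption unnecessary, although it says nothing about the conjecture itself.

\begin{corollary*}
We have $\fed_k\Z_p=\infty$ for every field $k$ of characteristic $p$.
\end{corollary*}

Some hypothesis is needed in Theorem B, since $\fed_\Q\Z_l=0$ by \cite[Theorem B]{bre}. We determine the base fields over which such examples do not exist.

\begin{TC}[\ref{base}]
A field $k$ satisfies $\fed_kG=\infty$ for every infinite pro-finite group scheme $G$ over $k$ if and only if it is separably closed or real closed.
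\end{TC}

\subsection{Affine group schemes}
An affine group scheme which is not of finite type may have finite essential dimension: an infinite power of $\G_m$ has only trivial torsors. We show that this happens only when its torsors are described by quotients of finite type. In every other case there is a torsor of infinite essential dimension.

\begin{TD}[\ref{affine}]
Let $G$ be any affine group scheme over a field $k$.
\begin{enumerate}[(i)]
\item The generic $G$-torsor $T$ satisfies $\ed T=\ed G$. In particular, if $\ed G$ is infinite, then a single torsor has infinite essential dimension.
\item $\ed G$ is finite if and only if there are quotients of finite type $G\to H'\to H$ such that, for every $L/k$ of large enough transcendence degree, $\H^1(L,G)$ maps bijectively onto the image of $\H^1(L,H')\to\H^1(L,H)$.
\end{enumerate}
\end{TD}

\subsection{Infinite subgroups}
For Theorem B we need a substitute for Zel'manov's theorem which applies to connected group schemes. In Appendix \ref{app} we prove that an infinite pro-finite group scheme over a separably closed field has, after twisting by a torsor, an infinite subgroup which is diagonalizable or unipotent.

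\section{Notations and preliminaries}

Subgroups are closed subgroup schemes, and quotient maps are faithfully flat homomorphisms. A normal subgroup $N\s G$ is \emph{cofinite} if $G/N$ is finite. We use the standard theory of diagonalizable, unipotent and height one group schemes \cite[II, \S7 and IV, \S\S1--3]{dg70}.

Torsors are fpqc torsors, and $\H^1(L,G)$ is the set of their isomorphism classes. For a $G$-torsor $P$ over an extension $L/k$, $\ed P=\ed_kP$ is the least cardinal $\trdeg(F/k)$, where $k\s F\s L$ and $P$ descends to $F$. The supremum of these cardinals is $\ed G$. If $k'\s L$ is algebraic over $k$, then $\ed_{k'}P=\ed_kP$.

If $G$ is pro-finite, then $\O(P)$ is integral over $L$. Hence $P$ is trivial over $\bar L$, and if $P$ is trivial over an extension $L'$, then it is trivial over the algebraic closure of $L$ in $L'$.

\begin{lemma}\label{upper}
If $G$ is affine and $\lambda\ge w(G)$ is an infinite cardinal, then $\ed G\le\lambda$.
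\end{lemma}
\begin{proof}
For a torsor $P$ over $L$ we have $\dim_L\O(P)=w(G)$. In a basis, the algebra structure and the coaction have at most $\lambda$ structure constants, and $P$ descends to the field they generate.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.4]{bre}}]\label{induce}
Let $H$ be a subgroup of a pro-finite group scheme $G$, and $P$ an $H$-torsor over $L$. Then $\ed(P\times^HG)=\ed P$.
\end{lemma}
\begin{proof}
The inequality $\le$ is clear. If $P\times^HG$ descends to a torsor $Q$ over $F$, then $P$ is the fiber of $Q\to Q/H$ over an $L$-point. The residue field of this point is algebraic over $F$, and $P$ descends to it.
\end{proof}

\subsection{Lifting torsors}
Let $D$ be a group scheme over $L$. A \emph{$D$-equivariant $G$-torsor} over $L$ is a $G$-torsor with an action of $D$ commuting with that of $G$. Non-trivial groups $D$ are needed only in the appendix.

\begin{lemma}\label{limit}
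Let $G$ be pro-finite. Suppose that $D$-equivariant torsors over $L$ lift along $G/M\to G/M'$ for all cofinite normal subgroups $M\s M'$. Then they lift along $G\to G/N$ for every normal subgroup $N$.
\end{lemma}
\begin{proof}
Well-order the cofinite normal subgroups as $(M_\alpha)_{\alpha<\gamma}$, and put $N_\alpha=N\cap\bigcap_{\beta<\alpha}M_\beta$. Thus $N_0=N$ and $N_\gamma=1$. Starting from the given torsor $P_0$, we construct a projective system of equivariant $G/N_\alpha$-torsors $P_\alpha$. At a limit ordinal we take the projective limit. At a successor we have
\[G/N_{\alpha+1}=G/N_\alpha\times_{G/N_\alpha M_\alpha}G/M_\alpha.\]
Let $\bar P$ be the $G/N_\alpha M_\alpha$-torsor induced by $P_\alpha$. Lift it to an equivariant $G/M_\alpha$-torsor $P'$, and set $P_{\alpha+1}=P_\alpha\times_{\bar P}P'$.
\end{proof}

\begin{lemma}\label{sep}
Let $L$ be separably closed, $G'\to G''$ a quotient map of finite group schemes over $L$, and $D$ a finite diagonalizable group scheme. Let $P$ be a $D$-equivariant $G''$-torsor over $L$. If $P_{\bar L}$ lifts to a $D$-equivariant $G'$-torsor, then so does $P$. In particular, taking $D=1$, every $G''$-torsor over $L$ lifts to $G'$.
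\end{lemma}
\begin{proof}
Let $P'$ be a lifting over $\bar L$. It embeds equivariantly in a representation of $(D\times G')_{\bar L}$, hence in $V_{\bar L}$, where $V$ is a finite sum of regular representations of $D\times G'$. Let $V^\circ\s V$ be the open subset where $G'$ acts freely. It is $D\times G'$-stable, and $P'\s V^\circ_{\bar L}$.

Put $X=V^\circ/\ker(G'\to G'')$. This is smooth, as it has an fppf cover by $V^\circ$. The scheme $Y=(X\times P)/G''$ of $G''$-equivariant maps $P\to X$ is a form of $X$, so it is smooth too. Since $D$ is diagonalizable, the fixed scheme $Y^D$ is smooth \cite[Proposition A.8.10]{cgp}. It has an $\bar L$-point given by $P'$, and therefore an $L$-point. This point is a $D\times G''$-equivariant map $P\to X$, and $P\times_XV^\circ$ is the required lifting.
\end{proof}

Recall that a finite subgroup $Z\s\G_a$ is the kernel of a non-zero additive polynomial $\Phi$. Hence, in flat cohomology, $\H^1(L,Z)=L/\Phi(L)$ and $\H^2(L,Z)=0$.

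\begin{lemma}\label{central}
Let $G'\to G''$ be a quotient map of finite group schemes over $k$, with $G'$ diagonalizable (resp.\ unipotent). It is a composition of quotient maps whose kernels are central and isomorphic to $\mu_l$ with $l$ prime (resp.\ to a non-trivial subgroup of $\G_a$). For every $L/k$, the map $\H^1(L,G')\to\H^1(L,G'')$ is surjective.
\end{lemma}
\begin{proof}
In the diagonalizable case, filter the character group. Torsors under the group with characters $M$ are classified by $\on{Ext}^1_\Z(M,L^*)$, and this functor takes injections to surjections.

In the unipotent case, embed $G'$ in a group of unitriangular matrices. The latter has a central series with quotients $\G_a$; intersect this series with the kernel of $G'\to G''$. At each step, the obstruction to lifting lies in $\H^2(L,Z)=0$.
\end{proof}

\subsection{The generic torsor}\label{generic}
Let $G$ be affine. Choose representations $G\to U_i=\on{GL}_{n_i}$, with $n_i\ge1$ and $i\in I$, such that $G\to\prod_{i\in I}U_i$ is a closed immersion. If $w(G)$ is infinite, we take $|I|=w(G)$. For $J\s I$, let $G_J$ be the image of $G$ in $U_J=\prod_{i\in J}U_i$. If $P$ is a $G$-torsor, write $P_J$ for the induced $G_J$-torsor.

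For finite $J$, let $K_J$ be the function field of $B_J=U_J/G_J$, and let $T^J\to\spec K_J$ be the generic fiber of $U_J\to B_J$. For arbitrary $J$, put $K_J=\bigcup K_{J'}$ and $T^J=\varprojlim T^{J'}$, where $J'$ ranges over the finite subsets of $J$. Then $T^J$ is a $G_J$-torsor over $K_J$. We call $T=T^I$ the \emph{generic torsor}.

For finite sets $J\s J'$, the geometric fibers of $B_{J'}\to B_J$ are homogeneous spaces under $U_{J'\setminus J}$, so they are integral. It follows that $K_J$ is algebraically closed in $K_I$, first for finite $J$ and then for every $J$.

\section{Essential dimension of pro-finite group schemes}

\begin{theorem}\label{spectrum}
Let $G$ be an infinite pro-finite group scheme over a field $k$. A cardinal $\kappa$ is the essential dimension of some $G$-torsor if and only if $\kappa\le w(G)$.
\end{theorem}

We first compute the essential dimension of the generic torsor. The smaller infinite values are then obtained from subgroups and quotients.

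\begin{proposition}\label{maximal}
Let $G$ be infinite and pro-finite. Assume either that $K=K_I$, or that $G$ is connected and $K$ is a separable closure of $K_I$. Then $\ed T_K=\trdeg(K/k)=w(G)$.
\end{proposition}
\begin{proof}
Let $R_J$ be the function field of $U_J$. Since $G_J$ is finite for finite $J$, we have $T=\spec R_I$, and $R_I$ is algebraic over $K_I$. Thus $\trdeg(K/k)=w(G)$. If $G$ is connected, then $R_I/K_I$ is purely inseparable. So in both cases $T_K=\spec R$, where $R$ is a field, separable and algebraic over $R_I$.

Suppose that $T_K$ descends to a torsor $\spec A$ over $F\s K$, with $\trdeg(F/k)<w(G)$. Then $A$ is a $G$-stable subalgebra of $R$, algebraic over $F$. Each element of a transcendence basis of $F$ is algebraic over $R_J$ for some finite $J$. Hence $A$ is algebraic over $R_J$ for some $J$ with $|J|<w(G)$. As $w(G_J)<w(G)$, the kernel $N$ of $G\to G_J$ is not trivial. It acts trivially on $R_J$.

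We claim that $N$ acts trivially on $A$. In the first case, $R=R_I$ is purely transcendental over $R_J$, so $A\s R_J$. In the second case, $R/R_J$ is separable, so each $a\in A$ is a simple root of a polynomial over $R_J$. Its image under the coaction $R\to R\otimes\O(N)$ is a root of the same polynomial. This root differs from $a\otimes1$ by a nilpotent element, because $N$ is connected. Hence it equals $a\otimes 1$.

The claim contradicts the fact that $G$ acts freely on $\spec A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
The condition is necessary by Lemma \ref{upper}. For the converse we may assume $k=\bar k$. Finite values of $\kappa$ are given by Theorem \ref{fg} below, whose proof does not use this section.

Let $\kappa\le w(G)$ be infinite. As $G=G^0\rtimes G_{\rm red}$, one of the two factors has weight $w(G)$. By Lemma \ref{induce}, we may assume that $G$ is reduced or connected.

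If $G$ is reduced, it is a pro-finite group, and $w(G)$ is its weight as a topological space. A theorem of Hern\'andez, Hofmann and Morris \cite[Main Theorem]{hhm} says that a compact group has closed subgroups of every infinite weight up to its own. Apply Proposition \ref{maximal} to a subgroup of weight $\kappa$, and then Lemma \ref{induce}.

If $G$ is connected, let $H$ be the quotient defined by the Hopf subalgebra generated by $\kappa$ linearly independent elements of $\O(G)$. Then $w(H)=\kappa$. By Proposition \ref{maximal}, there is an $H$-torsor of essential dimension $\kappa$ over a separably closed field $K$ with $\trdeg(K/k)=\kappa$. It lifts to a $G$-torsor $P$ over $K$ by Lemmas \ref{limit} and \ref{sep}, and $\kappa\le\ed P\le\trdeg(K/k)=\kappa$.
\end{proof}

\section{Finite type essential dimension}

\begin{theorem}\label{fg}
Let $G$ be an infinite pro-finite group scheme over $k$. Assume that $k$ is separably closed, or that $G$ has an infinite subgroup which is diagonalizable or unipotent. For every finitely generated $K/k$ and every $0\le d\le\trdeg(K/k)$, there is a $G$-torsor over $K$ of essential dimension $d$.
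\end{theorem}

A torsor which descends to $F\s K$ is trivial over the compositum $\bar FK$. We will see that only countably many such composita need to be considered, and we spend one finite layer of $G$ on each of them. The device of modifying a torsor one layer at a time is taken from \cite[Lemma 3.2]{bre}.

\subsection{Torsors of prescribed essential dimension}

\begin{lemma}\label{test}
Let $k_0\s E\s L$ be fields, with $E$ algebraically closed and $L/E$ finitely generated. Let $f\in L$ satisfy $df\neq0$ in $\Omega_{L/E}$. Let $Z$ be $\mu_l$ for a prime $l$, or a non-trivial finite subgroup of $\G_{a,k_0}$. Then $\H^1(k_0(f),Z)\to\H^1(L,Z)$ is not zero.
\end{lemma}
\begin{proof}
Write $p=\on{char}k_0$. The element $f$ is transcendental over $E$, and $f\notin L^p$ if $p>0$. This settles the case $Z=\mu_p$.

The algebraic closure of $E(f)$ in $L$ is finite over $E(f)$. So $\H^1(E(f),\Z/l)\to\H^1(L,\Z/l)$ has finite kernel for every prime $l$. If $l\ne p$, the monic irreducible polynomials in $k_0[f]$ give infinitely many classes in $E(f)^*/E(f)^{*l}$, since their sets of roots are disjoint and the multiplicities are prime to $l$. This settles the case $Z=\mu_l$.

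Finally let $Z=\ker\Phi\s\G_a$. Over $E$, the group $Z$ has a quotient of order $p$. Hence $\Phi=\Psi\circ\Phi'$ for additive polynomials over $E$, where after rescaling $\Phi'$ we have $\Psi=x^p$ or $\Psi=c(x^p-x)$ with $c\in E^*$. It suffices to find an element of $k_0(f)$ outside $\Psi(L)$. In the first case take $f$. In the second, the elements $f^n/c$ with $n>0$ prime to $p$ have distinct Artin--Schreier classes over $E(f)$. One of these classes is non-zero over $L$, and we take the corresponding $f^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
We may assume $d\ge1$.

{\bf Step 1. Reductions.} Twisting by a $G$-torsor $P$ over $k$ identifies the functors $\H^1(-,G)$ and $\H^1(-,\uaut_G(P))$. By Theorem \ref{subgroup} and Lemma \ref{induce}, we may therefore assume that $G$ is diagonalizable or unipotent.

Write $K=k(f_1,\dots,f_m)$ and $e=\trdeg(K/k)$, and take composita inside $\bar K$. The space $\Omega_{\bar kK/\bar k}$ has dimension $e$ and is spanned by the $df_j$. We may assume that $df_1,\dots,df_d$ are linearly independent in it. It is enough to construct a $G$-torsor $P$ over $k(f_1,\dots,f_d)$ with $\ed P_K\ge d$.

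By Lemmas \ref{limit} and \ref{central}, it suffices to do this for an infinite quotient of $G$. So we may assume that $G=\varprojlim_{n\ge0}G_n$, where $G_0=1$ and each $G_n\to G_{n-1}$ is a quotient map with central kernel $Z_n$ as in Lemma \ref{test}. This tower, with the descriptions of the $Z_n$, is the base change of a tower of the same kind over a countable subfield $k_0\s k$. Put
\[K_1=k_0(f_1,\dots,f_d)\s K_0=k_0(f_1,\dots,f_m).\]

{\bf Step 2. Construction of $P$.} Fix an algebraically closed extension $\mathbb K$ of $K_0$ of countably infinite transcendence degree. Consider the algebraically closed fields $k_0\s E\s\mathbb K$ such that $\trdeg(E/k_0)$ is finite and
\begin{equation}\label{cond}
df_j\ne0\ \text{ in }\ \Omega_{EK_0/E}\quad\text{for some }j\le d.
\end{equation}
The field $\bar k_0$ is one of them. There are countably many, since $\mathbb K$ is countable. List them as $E_1,E_2,\dots$, with repetitions allowed, and put $L_n=E_nK_0$. We construct a tower of $G_n$-torsors $P_n$ over $K_1$ such that $P_n$ is non-trivial over $L_n$ for $n\ge1$.

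Given $P_{n-1}$, choose a lifting $P'$ to $G_n$ by Lemma \ref{central}. If $P'$ is non-trivial over $L_n$, set $P_n=P'$. Otherwise, Lemma \ref{test} gives a $Z_n$-torsor $z$ over $K_1$ which is non-trivial over $L_n$, and we set $P_n=P'\times^{Z_n}z$. This is another lifting of $P_{n-1}$, because $Z_n$ is central. Over $L_n$ it is induced from $z$. As $L_n$ contains $\bar k_0$, the map $G_n(L_n)\to G_{n-1}(L_n)$ is surjective, so $\H^1(L_n,Z_n)\to\H^1(L_n,G_n)$ has trivial kernel. Hence $P_n$ is non-trivial over $L_n$. Let $P=\varprojlim P_n$.

{\bf Step 3. The lower bound.} Suppose that $P_K$ descends to a field $k\s F\s K$ with $\trdeg(F/k)<d$. Then $P$ is trivial over $\bar FK=\bar F(f_1,\dots,f_m)$. The space $\Omega_{\bar FK/\bar F}$ has dimension greater than $e-d$, and it is a quotient of $\Omega_{\bar kK/\bar k}\otimes\bar FK$. Therefore $df_j$ is non-zero in it for some $j\le d$.

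Choose finitely many generators of the ideal of relations among $f_1,\dots,f_m$ over $\bar F$. Let $E\s\bar F$ be the algebraic closure of the field generated over $k_0$ by their coefficients. Then $E$ satisfies \eqref{cond}, and $EK_0$ and $\bar F$ are linearly disjoint over $E$. Since $\bar F/E$ is regular, $EK_0$ is algebraically closed in $\bar FK$. Hence $P$ is trivial over $EK_0$. But $EK_0$ embeds in $\mathbb K$ over $K_0$, and its image is one of the $L_n$. This contradicts Step 2.
\end{proof}

\subsection{The role of the base field}

\begin{theorem}\label{base}
If $k$ is separably closed or real closed, then $\fed_kG=\infty$ for every infinite pro-finite group scheme $G$ over $k$. Over any other field there is an infinite pro-finite group scheme $G$ with $\fed_kG=0$.
\end{theorem}

The example is a torsion free abelian pro-$l$ group scheme. When $l\ne\on{char}k$, Step 2 below could be replaced by \cite[Theorem B]{bre}, but we have to allow $l=\on{char}k$.

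\begin{proof}
The first assertion follows from Theorem \ref{fg}, applied over the finite extension $k^s$ of $k$. Otherwise, by the Artin--Schreier theorem, $\Gamma=\on{Gal}(k^s/k)$ is infinite and its finite subgroups have order at most $2$. So it has an infinite $l$-Sylow subgroup for some prime $l$. Let $M$ be the $\Gamma$-module of locally constant functions $\Gamma\to\Q_l/\Z_l$, and let $G$ be the group scheme of multiplicative type with characters $M$. It is infinite and pro-finite.

{\bf Step 1.} \emph{If $\Gamma'\s\Gamma$ is open and $M'$ is a $\Gamma'$-equivariant quotient of $M$ with $M'[l]$ finite, then $M'=0$.}

Otherwise the Pontryagin dual of $M'$ is a non-zero, finitely generated, $\Gamma'$-stable $\Z_l$-submodule of $\Z_l[[\Gamma]]$. Divide it by the largest possible power of $l$ and reduce modulo $l$. We get a non-zero finite $\Gamma'$-stable subgroup of $\mathbb F_l[[\Gamma]]$, and hence a non-zero $\mathbb F_l$-valued measure on $\Gamma$ which is invariant under an open subgroup. But every open subgroup of $\Gamma$ has an open subgroup of index divisible by $l$. So this measure vanishes on the cosets of all small open subgroups, which is absurd.

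{\bf Step 2.} \emph{We have $\fed_kG=0$.}

Let $F\s K$ be finitely generated over $k$, with $F$ algebraically closed in $K$ and $\trdeg(K/F)=1$. By induction on the transcendence degree, it is enough to show that every $G$-torsor $P$ over $K$ descends to $F$. The group $\Gamma_F=\on{Gal}(F^s/F)$ has open image in $\Gamma$. Let $X$ be the base change to $F^s$ of the regular projective curve with function field $K$. Its function field is $K'=K\otimes_FF^s$, and its group of principal divisors is $\Lambda=K'^*/F^{s*}$. There is an exact sequence
\[0\to\on{Pic}(X)[l^\infty]\to\Lambda\otimes\Q_l/\Z_l\to\on{Div}(X)\otimes\Q_l/\Z_l.\]

We have $\O(P_{K'})=\bigoplus_{m\in M}A_m$, where each $A_m$ is a line over $K'$. For $m\in M$, choose $a$ with $l^am=0$ and $0\ne b\in A_m$, and put $\partial(m)=[b^{l^a}]\otimes l^{-a}$. This defines a $\Gamma_F$-equivariant homomorphism $\partial:M\to\Lambda\otimes\Q_l/\Z_l$.

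The Galois orbits of closed points of $X$ are finite. Applying Step 1 to each orbit, we get $\partial(M)\s\on{Pic}(X)$. Being divisible, $\partial(M)$ lies in the group of $\bar F$-points of the identity component of the Picard scheme. This component is an extension of a semi-abelian variety by a unipotent group, so its divisible $l$-primary subgroups have finite $l$-torsion. By Step 1 again, $\partial=0$.

Let $A'_m$ be the set of $b\in A_m$ such that $b^{l^a}\in F^s$ for some $a$. Since $\partial(m)=0$ and $\Lambda$ is torsion free, $A'_m$ is a line over $F^s$. Thus $\bigoplus A'_m$ is a graded, $\Gamma_F$-stable $F^s$-subalgebra whose base change to $K'$ is $\O(P_{K'})$. By Galois descent, $P$ descends to $F$.
\end{proof}

\section{Affine group schemes}

We use the notation of \S\ref{generic}.

\begin{theorem}\label{affine}
Let $G$ be an affine group scheme over $k$, with generic torsor $T$.
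\begin{enumerate}[(i)]
\item We have $\ed T=\ed G$.
\item $\ed G$ is finite if and only if there are an integer $n$ and quotients of finite type $G\to H'\to H$ such that, whenever $\trdeg(L/k)\ge n$, the set $\H^1(L,G)$ maps bijectively onto the image of $\H^1(L,H')\to\H^1(L,H)$.
\end{enumerate}
\end{theorem}

For $G$ of finite type, one proves (i) by spreading out a compression of $T$ and specializing at a rational point of a twisted variety; see \cite{bf03,dr15}. In general there are infinitely many open conditions to satisfy, and no rational point need satisfy them all. We specialize only at one level, and show that this level determines the torsor. The d\'evissage in Step 2 below is modelled on Kaplansky's for projective modules \cite{ka58}.

\begin{proof}
Let $\lambda=\ed T$. Choose $F\s K_I$ with $\trdeg(F/k)=\lambda$ and a torsor $Q$ over $F$ to which $T$ descends, and let $\theta:T\to Q$ be the projection. Since the fields $K_J$ are algebraically closed in $K_I$, we have $F\s K_S$, where $S$ is finite if $\lambda$ is finite, and $|S|=\lambda$ otherwise.

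Each $\O(Q_{\{i\}})$ is a finitely generated $F$-algebra. Hence $T\to Q_{\{i\}}$ factors through $T^{S\cup c(i)}$ for some finite set $c(i)\s I$ containing $i$. Put $c(J)=\bigcup_{i\in J}c(i)$. The $\O(Q_{\{i\}})$ with $i\in J$ generate $\O(Q_J)$, so $\theta$ induces equivariant maps
\[\theta_J:T^{S\cup c(J)}\to Q_J.\]
If $S$ is finite, we enlarge each $c(i)$ so that it contains $S$. If $S$ is infinite, we replace it with $\bigcup_nc^n(S)$, so that $c(S)=S$.

Let $P$ be a $G_J$-torsor over $L$. For $i\in J$, the scheme $V_i^P$ of equivariant maps $P\to U_i$ is a $\on{GL}_{n_i}$-torsor, so it is isomorphic to $\on{GL}_{n_i,L}$. Hence the function field $L'$ of $V^P_J=\prod_{i\in J}V_i^P$ is purely transcendental over $L$. For finite $J$, the natural map $V_J^P\to B_J$ is dominant, as one sees after trivializing $P$. So, for any $J$, the generic point of $V_J^P$ gives an embedding $K_J\to L'$ and an equivariant map $P_{L'}\to T^J$ over it.

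In Steps 1 and 2, $L$ is an infinite field and $P,P'$ are $G$-torsors over $L$. We write $X_J$ for the $L$-scheme of isomorphisms $P_J\to P'_J$.

{\bf Step 1.} \emph{If $J\s J'$ are finite and $\phi\in X_{S\cup c(J)}(L)$, then the image $\phi_J\in X_J(L)$ lifts to $X_{J'}(L)$.}

Identify $V_i^P$ with $V_i^{P'}$ by means of $\phi$ for $i\in S\cup c(J)$, and by any isomorphism of $L$-schemes for the other $i$. The common generic point gives maps $u:P_{L'}\to T$ and $u':P'_{L'}\to T$ whose compositions with $T\to T^{S\cup c(J)}$ correspond under $\phi$. In particular, they induce the same embedding $F\to L'$. Thus $\theta u$ and $\theta u'$ identify $P_{L'}$ and $P'_{L'}$ with the same torsor $Q_{L'}$. The resulting isomorphism $P_{L'}\to P'_{L'}$ induces $\phi_J$, because $T\to Q_J$ factors through $\theta_J$.

So the fiber of $X_{J'}\to X_J$ over $\phi_J$ has an $L'$-point. This fiber is of finite type, $L$ is infinite and $L'/L$ is purely transcendental. Hence it has an $L$-point.

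{\bf Step 2.} \emph{If $P_S\simeq P'_S$, then $P\simeq P'$.}

Consider the pairs $(C,\phi)$ with $c(C)=C$ and $\phi\in X_C(L)$, where either $S\s C$, or $S$ is finite and $C=\emptyset$. Such pairs exist, and by Zorn's lemma there is a maximal one. Suppose that some $i\in I$ is not in $C$, and put $J_n=c^n(\{i\})$ for $n\ge1$. These form an increasing sequence of finite sets.

Let $Y_n$ be the fiber of $X_{C\cup J_n}\to X_C$ over $\phi$. For finite $A\s C$, the fiber of $X_{A\cup J_n}\to X_A$ over $\phi_A$ is a closed subscheme of the noetherian scheme $X_{J_n}$. These subschemes decrease as $A$ grows, so they equal $Y_n$ for large $A$.

Apply Step 1 to $A\s A\cup J_n$ with $A$ large. We may do so using $\phi$ if $S\s C$, and using any element of $X_S(L)$ if $C=\emptyset$. This shows that $Y_n(L)\neq\emptyset$.

Next let $\psi\in Y_{n+1}(L)$ and $n'>n$. We have $S\cup c(A\cup J_n)\s C\cup J_{n+1}$. Hence Step 1, applied to $A\cup J_n\s A\cup J_{n'}$ with $A$ large, shows that the image of $\psi$ in $Y_n(L)$ lifts to $Y_{n'}(L)$.

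Therefore the images of the maps $Y_{n+1}(L)\to Y_n(L)$ form a tower of non-empty sets with surjective transition maps. An element of its limit extends $\phi$ to $C\cup\bigcup_nJ_n$, against maximality. So $C=I$.

{\bf Step 3.} \emph{Let $\trdeg(L/k)>\lambda$, and let $P$ be a $G_{c(S)}$-torsor over $L$. Then there is a $k$-embedding $F\to L$ such that $P_S\simeq(Q_L)_S$.}

Suppose that $\lambda$ is infinite, so that $c(S)=S$. By Lemma \ref{upper}, $P$ descends to a torsor $P_0$ over a subfield $L_0$ with $\trdeg(L_0/k)\le\lambda$. The function field of $V_S^{P_0}$ embeds in $L$ over $L_0$. This gives an equivariant map $P\to T^S$, which we compose with $\theta_S$.

Suppose that $\lambda$ is finite. Then $F\s K_S$ is finitely generated. Spread $Q_S$ out to a torsor $\mathcal Q$ over an affine variety $W$ with function field $F$, and spread out $\theta_S$ over a dense open subset of $B_{c(S)}$. Let $V\s V^P_{c(S)}$ be the preimage of this subset. It is open and dense in an affine space over $L$. We get a dominant map $f:V\to W$ such that $P_S\simeq f(u)^*\mathcal Q$ for every $u\in V(L)$. Let $\mathfrak p_u$ be the kernel of $f(u):\O(W)\to L$, and choose $u$ with $\mathfrak p_u$ minimal among these primes. It is enough to show that $\mathfrak p_u=0$.

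Assume that $0\ne g\in\mathfrak p_u$. Since $\trdeg(L/k)>\lambda$, there is a non-trivial non-archimedean absolute value on $L$ which is trivial on the field generated by the image of $f(u)$. If $u'\in V(L)$ is close to $u$, then $f(u')$ takes values in the valuation ring and is congruent to $f(u)$ modulo the maximal ideal, as one checks on generators of $\O(W)$. Hence $\mathfrak p_{u'}\s\mathfrak p_u$. Such points $u'$ are Zariski dense in $V$, so one of them has $g\notin\mathfrak p_{u'}$. This contradicts minimality.

{\bf Step 4. Conclusion.} By Steps 2 and 3, every $G$-torsor over a field $L$ with $\trdeg(L/k)>\lambda$ is a base change of $Q$. Over the other fields, torsors trivially have essential dimension at most $\lambda$. This proves (i).

If $\lambda$ is finite, Steps 2 and 3 give the condition in (ii), with $H=G_S$, $H'=G_{c(S)}$ and $n=\lambda+1$. Conversely, assume the condition. We may suppose $n\ge\ed H'$. Let $P$ be a $G$-torsor over $L$, with $\trdeg(L/k)\ge n$. The induced $H'$-torsor descends to a subfield $L_0$ of transcendence degree exactly $n$. Its image in $\H^1(L_0,H)$ lifts to a $G$-torsor $P_0$, and $(P_0)_L\simeq P$ by injectivity. Hence $\ed G\le n$.
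\end{proof}

\begin{example}
Let $G$ be the diagonalizable group scheme with character group $\Q$. Its non-trivial quotients of finite type are all isomorphic to $\G_m$, so they have only trivial torsors. On the other hand, for $L=k(t_1,\dots,t_n)$ with $n\ge1$, the group $\H^1(L,G)=\on{Ext}^1_\Z(\Q,L^*)$ surjects onto $\on{Ext}^1_\Z(\Q,\Z)\ne0$. By Theorem \ref{affine}, $G$ has a torsor of infinite essential dimension.
\end{example}

\appendix

\section{Infinite subgroups}\label{app}

This appendix does not involve essential dimension. Of the results above, it uses only Lemmas \ref{limit} and \ref{sep}.

\begin{theorem}\label{subgroup}
Let $G$ be an infinite pro-finite group scheme over a separably closed field $k$. There is a $G$-torsor $P$ over $k$ such that $\uaut_G(P)$ has an infinite subgroup which is diagonalizable or unipotent.
\end{theorem}

If $k$ is algebraically closed, then $P$ is trivial and the subgroup lies in $G$. The new case is that of connected groups. Until the final proof, we assume $\on{char}k=p>0$ and write $G[F]$ for the Frobenius kernel.

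\subsection{Lifting diagonalizable subgroups}
The construction of $\delta$ in the next proof is related to Sweedler's extension of sequences of divided powers \cite{sw67}.

\begin{lemma}\label{cyclic}
Let $k$ be algebraically closed, $G$ a finite connected group scheme, and $\psi:G\to\mu_p$ a non-trivial homomorphism which is trivial on every proper subgroup. Then $G\simeq\mu_{p^n}$ for some $n$.
\end{lemma}
\begin{proof}
We use induction on the order of $G$. It is enough to find a commutative subgroup on which $\psi$ is non-trivial. Indeed, $G$ is then commutative, hence a product of a unipotent group and groups $\mu_{p^n}$. The character $\psi$ is non-trivial on one of the latter factors, which must be all of $G$.

If $G=G[F]$, choose $v\in\on{Lie}G$ with $d\psi(v)\ne0$. The restricted Lie algebra generated by $v$ is abelian, and it gives the required subgroup.

Otherwise $\psi$ factors through $G/G[F]$, which by induction is isomorphic to $\mu_q$ for a power $q\ge p$ of $p$. Choose a generator $\chi$ of its character group with $\psi=\chi^{q/p}$. Let $A=\O(G)$, with maximal ideal $\m$ and counit $\varepsilon$. Then $\O(G/G[F])$ is the ring $A^p$ of $p$-th powers. Write $\chi-1=x^p$ with $x\in\m$, so that $\psi-1=x^q$ and $x^{pq}=0$.

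The ideal $\mathfrak a=\{f\in A:f^p=0\}$ is a Hopf ideal, and Frobenius gives a semilinear isomorphism of Hopf algebras $A/\mathfrak a\to A^p$. Hence $D=\spec A/\mathfrak a$ is a subgroup isomorphic to $\mu_q$, and $A/\mathfrak a=k[x]/(x^q)$. Choose $y_2,\dots,y_r\in\mathfrak a$ such that $x,y_2,\dots,y_r$ is a basis of $\m/\m^2$. The surjection
\[k[x,y_2,\dots,y_r]/(x^{pq},y_2^p,\dots,y_r^p)\to A\]
is an isomorphism, because $\dim A=|G[F]|\cdot q=p^rq$. It follows that $\mathfrak a=(x^q,y_2,\dots,y_r)$, and that $\psi-1\notin\m\mathfrak a$.

The diagonalizable group $D$ acts on $A/\m\mathfrak a$ by conjugation and fixes $\psi-1$. So there is a $D$-invariant linear form $\delta$ on $A$ with $\delta(\m\mathfrak a)=0$ and $\delta(\psi-1)\ne0$. In the dual Hopf algebra $A^\vee$, invariance means that $\delta$ commutes with the commutative Hopf subalgebra $B=(A/\mathfrak a)^\vee$. Moreover, the bilinear form
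\[(f,g)\mapsto\delta(fg)-\delta(f)\varepsilon(g)-\varepsilon(f)\delta(g)\]
vanishes when $f$ or $g$ lies in $\mathfrak a$. This says that $\Delta\delta-\delta\otimes1-1\otimes\delta\in B\otimes B$. Hence $B[\delta]$ is a commutative sub-bialgebra of $A^\vee$. Being finite dimensional, it is a Hopf subalgebra. It defines a commutative subgroup of $G$, and $\psi$ is non-trivial on it because $\delta(\psi-1)\ne0$.
\end{proof}

\begin{corollary}\label{tate}
Let $G$ be a connected pro-finite group scheme over a separably closed field $k$. Then $\Z_p(1)$-equivariant torsors over $k$ lift along every quotient map $G\to H$, where $\Z_p(1)=\varprojlim\mu_{p^n}$.
\end{corollary}
\begin{proof}
By Lemma \ref{limit} we may assume that $G$ is finite. All actions of $\Z_p(1)$ then factor through some $\mu_{p^n}$, so by Lemma \ref{sep} we may assume $k=\bar k$. Now torsors are trivial, and we have to lift a homomorphism $\Z_p(1)\to H$. Let $\mu_q$ be its image; we may assume $q>1$. Let $C\s G$ be minimal among the subgroups with image $\mu_q$. Lemma \ref{cyclic} applies to $C\to\mu_q\to\mu_p$. So $C\simeq\mu_{p^n}$, and the homomorphism lifts to $C$.
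\end{proof}

\subsection{Connected group schemes}
We use Jacobson's form of Engel's theorem \cite[Chapter II, \S2]{ja62}: a set of nilpotent endomorphisms of a finite dimensional vector space which is closed under commutators is strictly triangular in some basis. Consequently, a finite group scheme of height one is unipotent if its Lie algebra is spanned by a set of $p$-nilpotent elements which is closed under brackets.

\begin{proposition}\label{dichotomy}
Let $G$ be a connected pro-finite group scheme over a separably closed field $k$. Either $G$ has a unipotent cofinite normal subgroup, or $\uaut_G(P)$ has an infinite diagonalizable subgroup for some $G$-torsor $P$ over $k$.
\end{proposition}
\begin{proof}
Suppose that the second alternative fails. The closure of a strictly increasing sequence of diagonalizable subgroups would be infinite and diagonalizable. So $G[F]$ has a maximal diagonalizable subgroup $D$, and $D$ is finite. Choose a cofinite normal subgroup $N\s G$ with $N\cap D=1$. We show that $N$ is unipotent.

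{\bf Step 1.} \emph{The group $N[F]$ is unipotent.}

For $M\s G$ cofinite and normal, let $\mathfrak n_M$ be the Lie algebra of the image of $N[F]$ in $G/M$. Conjugation grades $\mathfrak n_M$ by the character group of $D$, which is killed by $p$. The transition maps between the $\mathfrak n_M$ are graded and surjective. Since these spaces have finite dimension, every homogeneous element of one of them belongs to a compatible family $(x_M)_M$ of homogeneous elements, of some weight $\alpha$.

The elements $x_M^{[p]}$ have weight $p\alpha=0$. They generate abelian restricted Lie algebras, which correspond to commutative subgroups $C_M$ centralized by $D$. Let $C'_M\s C_M$ be the largest diagonalizable subgroup; the quotient $C_M/C'_M$ is unipotent. The transition maps between the $C_M$ are quotient maps, and hence so are those between the $C_M'$. The limit $C'\s N[F]$ of the $C'_M$ is diagonalizable and commutes with $D$. By maximality of $D$, we get $C'\s D\cap N=1$.

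So each $C_M$ is unipotent, and $x_M$ is $p$-nilpotent. The homogeneous elements span $\mathfrak n_M$ and are closed under brackets, so Jacobson's theorem completes this step.

{\bf Step 2.} \emph{The group $N$ is unipotent.}

Suppose that some finite quotient of $N$ is not unipotent. Then one of the height one layers of its Frobenius filtration is not unipotent, so the Lie algebra of this layer has an element which is not $p$-nilpotent. This element generates a commutative subgroup which is not unipotent, and which therefore contains $\mu_p$. Thus there is a subgroup $N_1\s N$ with a quotient map $N_1\to\mu_p$.

Let $\Z_p(1)$ act on the trivial $\mu_p$-torsor through $\Z_p(1)\to\mu_p$. By Corollary \ref{tate}, this lifts to an equivariant $N_1$-torsor $P_1$. We get a non-trivial homomorphism $\Z_p(1)\to\uaut_{N_1}(P_1)$. Over $\bar k$ the target is isomorphic to $N_{1,\bar k}$, which does not contain $\mu_p$ by Step 1. So the image is infinite. It is a diagonalizable subgroup of $\uaut_G(P_1\times^{N_1}G)$, against our assumption.
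\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroup}]
If $G^0$ is infinite, apply Proposition \ref{dichotomy} to $G^0$ and induce the torsor to $G$. Otherwise, choose a cofinite normal subgroup $N$ with $N\cap G^0=1$. It is pro-\'etale, so it is an infinite pro-finite group. By Zel'manov's theorem \cite[Theorem 2]{ze92}, every infinite compact group has an infinite abelian subgroup. Let $A\s N$ be such a subgroup, which we may take to be closed. In characteristic $0$, the group scheme $A$ is diagonalizable. In characteristic $p$, it is the product of its pro-$p$ part, which is unipotent, and its prime-to-$p$ part, which is diagonalizable. One of the two is infinite.
\end{proof}

\end{document}
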